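# Convergent homotopy solution to non-linear evolution for heavy nuclei and its asymptotics in the saturation region

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Balitsky–Kovchegov equation with the full leading-order kernel and the Gaussian nuclear initial condition is equivalent to a one-dimensional cascade. This gives a homotopy series and a two-sided iteration, both convergent for all dipole sizes and rapidities, with explicit error bounds. We then find the asymptotics of the exact solution in the entire saturation region. The Levin–Tuchin law is proved with an exponentially small relative error. For large dipoles the known solution has to be corrected: its Gaussian factor $\exp(-r^2Q_A^2/4)$ does not survive any amount of evolution. At high energy it is replaced by $\exp(-\mu\, rQ_A)$, with $1\le\mu\le2$.

## I. Introduction

In the Colour Glass Condensate description of deep inelastic scattering on a nucleus, the amplitude $N$ for a dipole of size $r$ obeys the Balitsky–Kovchegov (BK) equation [1]. For impact parameters $b\gg r$ and $S=1-N$ it reads

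$$\partial_yS(r)=\int dK\,\big[S(x)S(x')-S(r)\big],\qquad dK=\frac{d^2x}{2\pi}\frac{r^2}{x^2x'^2},\qquad \boldsymbol x'=\boldsymbol r-\boldsymbol x, \tag{1}$$

where $y=\bar\alpha_S(Y-Y_A)$. The initial condition is the Gaussian form of the McLerran–Venugopalan formula [2],

$$S(r,0)=\exp(-r^2Q_A^2/4). \tag{2}$$

The impact parameter enters only through $Q_A(b)$, so we set $Q_A=1$. We write

$$\xi=\ln r^2,\qquad t=r^2/4,\qquad z=\ln\big(r^2Q_s^2(y)\big),\qquad \Omega=-\ln S,\qquad a_+=\max(a,0).$$

The saturation region $z>0$ consists of region I ($\xi<0$) and region II ($\xi>0$).

Let $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. According to Ref. [3], $\ln Q_s^2\to m(y)+\text{const}$, where

$$m(y)=\kappa y-\frac{3}{2\bar\gamma}\ln(1+y),\qquad \kappa=\frac{\chi(\bar\gamma)}{\bar\gamma}=\chi'(\bar\gamma)\approx4.88,\qquad\bar\gamma\approx0.63 . \tag{3}$$

Note that $2\le m'\le\kappa$. Linearizing Eq. (1) at large $z$ gives the Levin–Tuchin law [4],

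$$S\approx \text{Const}\;e^{-z^2/2\kappa}. \tag{4}$$

Eq. (4) is incompatible with Eq. (2) in region II, a problem studied in Refs. [5, 6].

The closest work is that of Contreras, Levin and Meneses [7], who use the homotopy method [8]. They split the equation as $\mathscr L+p\,\mathscr N=0$ and expand in $p$. Their zero order gives Eq. (4), with a shifted $z$, in region I. In region II it gives

$$S^{II}_0=\exp\Big(-\frac{\kappa y^2}{2}-(\xi+\text{const})\,y-\frac{r^2}{4}\Big). \tag{5}$$

The method has since been extended to diffraction, running coupling and multiplicity distributions [9]. Its accuracy has been judged from the first iterations. As far as we know, neither convergence nor a bound on the error of Eqs. (4) and (5) has been proved.

Our first aim is a homotopy that provably converges. Our second aim is the asymptotics of the exact solution. We prove that, as $y\to\infty$ and $z\to\infty$, uniformly in $\xi$,

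$$-\ln S=(1+o(1))\Big[\frac{z^2-\xi_+^2}{2\kappa}+\mu\,r\Big],\qquad 1\le\mu\le2 . \tag{6}$$

For $r\lesssim y^2$ we obtain $S$ itself with relative error $O(z^2e^{-z/2})$.

The difference between Eqs. (5) and (6) has a simple origin. Ref. [7] takes the remaining non-linear term in region II to be of order $e^{-r^2/2}$. However, two daughters of size $r/2$ contribute $e^{-r^2/8}$, which exceeds Eq. (5) at large $r$. Longer chains of dipoles contribute still more.

Section II introduces the cascade and the homotopy. Section III treats the saturation region, and two technical estimates are given in the appendices. The letter $C$ denotes positive constants that may change from line to line.

## II. Equation and solution in the Gaussian representation

### A. Rewriting the BK equation as a one-dimensional cascade

The link between Eq. (1), Mueller's dipole cascade and branching random walks is well known [10]. Ref. [11] treats the linear equation as a random walk. Here we use a different cascade, made of segments on a line. Each segment of length $v$ independently makes two kinds of moves:

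$$\begin{aligned}&\text{breaking: } v\to\{(1-w)v,\;wv\},\quad 0<w<\tfrac12, &&\text{at rate } \frac{dw}{w(1-w)};\\ &\text{stretching: } v\to v/w,\quad 0<w<1, &&\text{at rate } \frac{dw}{1-w}.\end{aligned} \tag{7}$$

The breaking rate is that of Aldous's critical beta-splitting model [12]. The two moves produce the two halves of $\chi$:

$$\int_0^{1/2}\!dw\,\frac{w^\alpha+(1-w)^\alpha-1}{w(1-w)}=\psi(1)-\psi(\alpha),\qquad\int_0^1\!dw\,\frac{w^{-\beta}-1}{1-w}=\psi(1)-\psi(1-\beta). \tag{8}$$

The total rates are infinite, so we build the cascade generation by generation, as is done for growth-fragmentation processes [13]. Follow the longer piece at each breaking. Its length $v_s$ at rapidity $s$ is $v$ times a product of factors $1-w$ and $1/w$ over two Poisson processes. The product converges because the logarithms of these factors are integrable against the rates. Its moments are

$$\langle v_s^\gamma\rangle=v^\gamma e^{[\chi(\gamma)-c(\gamma)]s},\qquad c(\gamma)=\int_0^{1/2}\frac{w^\gamma\,dw}{w(1-w)}. \tag{9}$$

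At rapidities $s_i$ this leading segment sheds shorter pieces $u_i$, and each of them starts an independent copy of the process.

Start from $v=1$. Write the lengths at rapidity $y$ as $a_i\sigma_i$, where $a_i$ collects the breaking factors and $\sigma_i$ the stretching factors. Then $\sum_ia_i\le1$. In the sum below, generation $k$ contributes $(c(\alpha)y)^k/k!$ times the contribution of the leading segment. Hence

$$\Big\langle\sum_ia_i^\alpha\sigma_i^\beta\Big\rangle=e^{[2\psi(1)-\psi(\alpha)-\psi(1-\beta)]y},\qquad\alpha>0,\quad \beta<1. \tag{10}$$

Let $X_y$ be the length of the longest segment. Eq. (10) and $X_y\ge v_y$ give

$$\langle X_y^\gamma\rangle\le e^{\chi(\gamma)y}\quad(0<\gamma<1),\qquad\langle X_y^{-n}\rangle\le e^{C_ny}. \tag{11}$$

Let $g(v,y)=P(vX_y\le1)$. By construction $g=\mathcal F[g]$, where

$$\mathcal F[\varphi](v,y)=\Big\langle\Theta(1-v_y)\prod_{s_i\le y}\varphi(u_i,y-s_i)\Big\rangle \tag{12}$$

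and $\Theta$ is the step function. We apply $\mathcal F$ to functions with $0\le1-\varphi\le\min(1,v^{\bar\gamma}e^{\chi(\bar\gamma)y})$. Insert the identity

$$1-\prod_i\varphi_i=\sum_i(1-\varphi_i)\prod_{s_j>s_i}\varphi_j$$

and average over the history after $s_i$. For $f=\mathcal F[\varphi]$ this gives

$$f(v,y)=\langle\Theta(1-v_y)\rangle-\int_0^y\!ds\int_0^{1/2}\!\frac{dw}{w(1-w)}\Big\langle[1-\varphi(wv_s,y-s)]\,f((1-w)v_s,y-s)\Big\rangle. \tag{13}$$

This is the integrated form of the linear equation

$$\partial_yf=\int_0^{1/2}\!\frac{dw}{w(1-w)}\big[\varphi(wv)f((1-w)v)-f(v)\big]+\int_0^1\!\frac{dw}{1-w}\big[f(v/w)-f(v)\big], \tag{14}$$

with $f(v,0)=\Theta(1-v)$. By the solution of Eq. (14) we always mean $\mathcal F[\varphi]$.

Now put $\varphi=f=g$ and $\nu=1-g$. By Eq. (11), the Mellin transform $\hat\nu=\int_0^\infty dv\,v^{-\gamma-1}\nu$ converges for $0<\mathrm{Re}\,\gamma<1$. Eqs. (9) and (13) give

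$$\partial_y\hat\nu=\chi(\gamma)\hat\nu-\hat q,\qquad q(v)=\frac12\int_0^v\frac{v\,du}{u(v-u)}\,\nu(u)\,\nu(v-u). \tag{15}$$

We return to dipole sizes with the transform

$$(\mathcal T\nu)(r)=\int_0^\infty ds\,e^{-s}\,\nu(t/s)=\pi r^2\int_0^\infty\frac{dv}{v}\,\nu(v)\,p_v(r),\qquad p_v(r)=\frac{e^{-r^2/4v}}{4\pi v}. \tag{16}$$

Set $N=\mathcal T\nu$. Gaussians in the plane satisfy $p_u*p_{v-u}=p_v$, so

$$\int dK\,N(x)N(x')=\mathcal Tq.$$

In Mellin space $\mathcal T$ is multiplication by $\Gamma(1-\gamma)$, and the linear part of the BK equation is multiplication by $\chi(\gamma)$. Therefore Eq. (15), multiplied by $\Gamma(1-\gamma)$, is the BK equation for $N$. The exponential decay of $\Gamma(1-\gamma)$ along the contour justifies the Mellin inversion. Thus

$$\boxed{S(r,y)=\mathcal Tg=\big\langle e^{-r^2X_y/4}\big\rangle} \tag{17}$$

solves Eqs. (1) and (2). In particular, $S$ decreases with $r$, and $\Omega$ is a concave function of $r^2$.

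This solution is unique among $C^1$ solutions with $0\le N\le\min(1,Cr^{2\gamma})$ on bounded $y$ intervals, for some $0<\gamma<1$. Indeed, the difference $D=S-S'$ of two such solutions obeys

$$\partial_yD=2\int_{x<x'}dK\,\big[D(x)S(x')+S'(x)D(x')-D(r)\big].$$

Take $0<\gamma_1<\gamma$. If $D\not\equiv0$, then $e^{-(\chi(\gamma_1)+1)y}|D|/r^{2\gamma_1}$ attains a positive maximum on some strip $y\le T$. At that point $\partial_y|D|\ge(\chi(\gamma_1)+1)|D|$. The equation gives $\partial_y|D|\le\chi(\gamma_1)|D|$ there, a contradiction.

### B. Homotopy approach

Define $\omega=(ve^{\kappa y})^{\bar\gamma}$ and $h=(1-\omega)_+$. By Eq. (11), $h\le g\le1$. Let $\mathscr L[f]=0$ denote Eq. (14) with $\varphi=h$, with all terms moved to the left. Its coefficients depend only on the scaling variable $ve^{\kappa y}$. Our homotopy is

$$\mathscr L[g^{[p]}]-p\int_0^{1/2}\frac{dw}{w(1-w)}\,(g^{[p]}-h)(wv)\;g^{[p]}((1-w)v)=0, \tag{18}$$

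that is, $g^{[p]}=\mathcal F[h+p(g^{[p]}-h)]$.

The map $\mathcal F$ is increasing. It also satisfies

$$|\mathcal F[\varphi]-\mathcal F[\varphi']|\le\mathcal D|\varphi-\varphi'|,\qquad \mathcal Df=\Big\langle\sum_if(u_i,y-s_i)\Big\rangle.$$

Put $c=c(\bar\gamma)\approx1.33$. For any function $\vartheta(y)$, Eq. (9) gives $\mathcal D[\omega\vartheta]=\omega\int_0^yds\,c\,e^{-cs}\vartheta(y-s)$. Hence

$$\mathcal D^n\omega=\omega\,e^{-cy}\sum_{k\ge n}\frac{(cy)^k}{k!}\le\omega\frac{(cy)^n}{n!},\qquad\sum_{n\ge1}\mathcal D^n\omega=cy\,\omega. \tag{19}$$

Moreover, $1-\mathcal F[h]\le\langle v_y^{\bar\gamma}\rangle+\mathcal D\omega=\omega$, so $\mathcal F[h]\ge h$.

It follows that the iterates $\mathcal F^n[h]$ increase, the iterates $\mathcal F^n[1]$ decrease, and $g$ lies between them. Their difference is at most $\mathcal D^n\omega$. For $S_n^-=\mathcal T\mathcal F^n[h]$ and $S_n^+=\mathcal T\mathcal F^n[1]$ we obtain, for all $r$ and $y$,

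$$\boxed{S_n^-\le S\le S_n^+,\qquad S_n^+-S_n^-\le\Gamma(1-\bar\gamma)\,(te^{\kappa y})^{\bar\gamma}\,\frac{(cy)^n}{n!}.} \tag{20}$$

Each step of this iteration requires only the linear Eq. (14).

For the series in $p$, set $f^{(0)}=0$ and $f^{(k+1)}=\mathcal F[h+pf^{(k)}]-h$. Expand the product in Eq. (12). By induction, each $f^{(k)}$ is a power series in $p$ whose coefficients are non-negative and increase with $k$. At $p=1$ its sum is $\mathcal F^k[h]-h$. By monotone convergence, the limit solves Eq. (18) for $0\le p\le1$, and

$$g^{[p]}=\sum_{k\ge0}p^kg_k,\qquad g_k\ge0,\qquad\sum_kg_k=g. \tag{21}$$

Since $g^{[p]}-h\le\omega$, we have

$$0\le g-g^{[p]}\le\mathcal D(g-g^{[p]})+(1-p)\,\mathcal D\omega.$$

Iterating and using Eq. (19) gives $g-g^{[p]}\le(1-p)\,cy\,\omega$. Letting $p\to1$ gives $\sum_kkg_k\le cy\,\omega$. The remainder of the homotopy series therefore obeys

$$0\le S-\sum_{k<n}\mathcal Tg_k\le\Gamma(1-\bar\gamma)\,(te^{\kappa y})^{\bar\gamma}\,\frac{cy}{n}. \tag{22}$$

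### C. Saturation momentum

We use the following result of Aïdékon (Ref. [14], Theorem 1.1 and Sec. 3.1). Consider a supercritical non-lattice branching random walk, possibly with infinitely many children, with first-generation positions $V_i$. Put $W=\sum e^{-V_i}$ and $\widetilde W=\sum(V_i)_+e^{-V_i}$. Assume that

- $\langle W\rangle=1$ and $\langle\sum V_ie^{-V_i}\rangle=0$;
- $\sum V_i^2e^{-V_i}$, $W\ln_+^2W$ and $\widetilde W\ln_+\widetilde W$ have finite means.

If the walk never dies out, then $V_n^{\min}-\frac32\ln n$ converges in law to a finite random variable, where $V_n^{\min}$ is the minimal position in generation $n$. In addition,

$$P\big(V_n^{\min}\le\tfrac32\ln n-a\big)\le C(1+a)e^{-a},\qquad a\ge0,\quad n\ge1. \tag{23}$$

At rapidities $n\delta$ our cascade is such a walk, with $V_i=\chi(\bar\gamma)\delta-\bar\gamma\ln(a_i\sigma_i)$. The first three moment conditions follow from Eqs. (3) and (10). For the last two, Jensen's inequality with weights $a_i$ gives

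$$\Big(\sum a_i^\gamma\sigma_i^\gamma\Big)^{3/2}\le\sum a_i^{(3\gamma-1)/2}\sigma_i^{3\gamma/2}.$$

The right side has a finite mean for $\frac13<\gamma<\frac23$. The choice $\gamma=\bar\gamma$ controls $W$, and $\gamma=\frac12$ controls $\widetilde W$.

Put $\bar z=\xi+m(y)$. By Eq. (17), $S$ at fixed $\bar z$ converges along $y=n\delta$ for every $\delta>0$. A continuous function with this property converges as $y\to\infty$ (the Croft–Kingman lemma [15]). The limit falls continuously from 1 to 0, so by monotonicity the convergence is uniform in $\bar z$.

Eq. (23) gives $\langle X_y^{1/2}\rangle\le Ce^{m(y)/2}$ at integer $y$. This extends to all $y$: follow the longest segment up to the next integer and use Eq. (9). Since $N\le\langle(tX_y)^{1/2}\rangle$, we obtain, uniformly in $y\ge0$,

$$N\le Ce^{\bar z/2},\qquad S\to0\ \text{ as }\bar z\to\infty,\qquad\Omega\le C\ \text{ for }\bar z\le0. \tag{24}$$

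The last statement follows from the first and the concavity of $\Omega$.

We fix the normalization of the saturation momentum by

$$\ln Q_s^2(y)=-\int d\xi\;\xi\,\partial_\xi N=\langle\ln X_y\rangle-\psi(1)-\ln4. \tag{25}$$

Equivalently, $\int_{\epsilon^2}^\infty S\,dx^2/x^2=-\ln(\epsilon^2Q_s^2)+o(1)$ as $\epsilon\to0$.

## III. Solution in the saturation region

### A. Exact form of the equation

For $\rho\le r/2$ one has

$$\int_{x,x'>\rho}dK=\ln\Big(\frac{r^2}{\rho^2}-1\Big). \tag{26}$$

Cut off Eq. (1) at $x,x'>\epsilon$ and separate the discs $x<r/4$ and $x'<r/4$. Use Eqs. (25) and (26), and let $\epsilon\to0$. With $\phi=S/r^2$ the result is

$$\partial_y\ln S=-z+R,\qquad R=R_1+R_2-\Lambda, \tag{27}$$

$$R_1=\int_{x<r/4}\frac{d^2x}{\pi x^2}S(x)\Big[\frac{\phi(x')}{\phi(r)}-1\Big],\quad R_2=\int_{x,x'>r/4}\!\!dK\,\frac{S(x)S(x')}{S(r)},\quad\Lambda=\int_{r^2/16}^\infty\frac{dx^2}{x^2}S(x). \tag{28}$$

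The function $\phi$ is subharmonic for $r\ne0$. This follows from Eq. (17), because

$$\partial_\xi^2e^{-\xi-tX}=\big[(1+tX)^2-tX\big]e^{-\xi-tX}>0.$$

The angular mean of $\phi(x')$ is therefore at least $\phi(r)$, so $R_1\ge0$. By Eqs. (24) and (25),

$$z+\Lambda=\ln16+\int_0^{r^2/16}\frac{dx^2}{x^2}N(x)\le\bar z_++C.$$

Hence, for all $r$ and $y$,

$$\partial_yS\ge-(\bar z_++C)\,S+\int_{x,x'>r/4}dK\,S(x)S(x'). \tag{29}$$

### B. Large dipoles at fixed rapidity

#### 1. Chains of dipoles

Let $\underline\mu(y)$ and $\overline\mu(y)$ be the lower and upper limits of $\Omega/r$ as $r\to\infty$. We relate them by a subadditivity argument of Fekete's type.

Fix $\rho\ge3$, $y\ge0$ and $0<\delta\le1$, and put $r_n=n(\rho-1)+1$. For $n\ge2$ let $n_1=\lceil n/2\rceil$ and $n_2=\lfloor n/2\rfloor$, so that $r_n=r_{n_1}+r_{n_2}-1$.

In Eq. (29) at $r=r_n$, keep only the disc of radius $\frac12$ centred on the dipole axis at $x=r_{n_1}-\frac12$. On this disc $r_n/4<x\le r_{n_1}$ and $r_n/4<x'\le r_{n_2}$. Its $dK$-measure is at least $1/(8r_n^2)$.

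Put $y_k=y+\delta(1-2^{-k})$ and $k(n)=\lceil\log_2n\rceil$. Let $U_n$ be the maximum of $\Omega(r_n,\cdot)$ on $[y_{k(n)},y+\delta]$. Integrate Eq. (29), keeping the source only on $[y_{k(n)-1},y_{k(n)}]$. This interval has length at least $\delta/2n$, and $k(n_{1,2})\le k(n)-1$. We find

$$U_n\le U_{n_1}+U_{n_2}+\ln\frac1\delta+C(1+y+\ln\rho+\ln n),\qquad U_1\le\Omega(\rho,y)+C(1+y+\ln\rho).$$

The recursion is a binary tree with $n$ leaves and $n-1$ vertices. The terms $\ln n$ add up to at most $\sum_{2^j<n}2^j\ln(2n/2^j)\le Cn$. Divide by $n$, let $n\to\infty$, and use the monotonicity of $\Omega$ in $r$:

$$(\rho-1)\,\overline\mu(y+\delta)\le\Omega(\rho,y)+\ln\frac1\delta+C(1+y+\ln\rho). \tag{30}$$

Taking $y=0$ shows that $\overline\mu(\delta)$ is finite, so the Gaussian decay is lost immediately. Taking $\rho\to\infty$ gives $\overline\mu(y')\le\underline\mu(y)$ for $y'>y$. Both functions are thus non-increasing, with a common limit $\mu$ as $y\to\infty$. With $\delta=1$, Eq. (30) also gives

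$$\Omega(r,y)\ge\mu(r-1)-C(1+y+\ln r),\qquad r\ge3. \tag{31}$$

#### 2. Moments

Define $M_n=\int d\xi\,t^nS=(n-1)!\,\langle X_y^{-n}\rangle$, which is finite by Eq. (11). Integrate the cut-off Eq. (1) against $t^nd\xi$. The real term factorizes, because the angular mean of $|\boldsymbol x+\boldsymbol x'|^{2n}$ is $\sum_j\binom nj^2x^{2j}x'^{2(n-j)}$.

The terms $j=0$ and $j=n$ cancel the cutoff dependence of the virtual term. The cutoff can be removed under the integral, since $|r\partial_rS(r)|\le2S(r/\sqrt2)$. We obtain

$$\frac{dM_n}{dy}=\frac12\sum_{j=1}^{n-1}\binom nj^2M_jM_{n-j}-Z_n,\qquad Z_n=\int d\xi\,z\,t^nS. \tag{32}$$

Let $H_{n-1}=\psi(n)-\psi(1)$. Eqs. (17) and (25) give

$$Z_n=H_{n-1}M_n-(n-1)!\,\mathrm{Cov}\big(X_y^{-n},\ln X_y\big)\ge H_{n-1}M_n,$$

since a decreasing and an increasing function have non-positive covariance.

The numbers $\bar M_n=n!\,(n-1)!$ satisfy

$$\frac12\sum_{j=1}^{n-1}\binom nj^2\bar M_j\bar M_{n-j}=H_{n-1}\bar M_n.$$

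Initially $M_n=(n-1)!\le\bar M_n$. Induction on $n$ then gives $M_n\le\bar M_n$, that is $\langle X_y^{-n}\rangle\le n!$, for all $y$.

Since $tX+\lambda^2/X\ge\lambda r$, it follows that $S\le e^{-\lambda r}/(1-\lambda^2)$ for $0\le\lambda<1$. The choice $\lambda=1-1/r$ gives

$$S(r,y)\le r\,e^{1-r}\qquad(r\ge1,\ y\ge0). \tag{33}$$

Hence $\mu\ge1$. Appendix B shows that $\mu\le2$.

#### 3. The slope $\mu(y)$

With $I_0$ the modified Bessel function, introduce

$$\Phi(\lambda,y)=\int d\xi\,S\,[I_0(\lambda r)-1]=\sum_{n\ge1}\frac{\lambda^{2n}M_n}{n!^2}.$$

By Eq. (32), each partial sum obeys $\partial_y\Phi\le\Phi^2/2$. Therefore

$$\frac1{\Phi(\lambda,y')}\ge\frac1{\Phi(\lambda,y)}-\frac{y'-y}2,\qquad y'>y. \tag{34}$$

Suppose that $\overline\mu$ jumps at some $y_0>0$, and choose $\overline\mu(y_0+)<\lambda<\overline\mu(y_0-)$. Then $\Phi=\infty$ for $y'>y_0$, so Eq. (34) gives $(y_0-y)\Phi(\lambda,y)\ge2$ for $y<y_0$.

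On the other hand, Eq. (30) with $\delta=(y_0-y)/2$ gives $(y_0-y)S\le Cr^Ce^{-\overline\mu(y_0-)r}$ for $r\ge3$. By dominated convergence, $(y_0-y)\Phi\to0$ as $y\uparrow y_0$. This contradiction shows that $\overline\mu$ is continuous, and hence that $\overline\mu=\underline\mu\equiv\mu(y)$.

For small $y$, Eq. (34) and $\Phi(\lambda,0)\le e^{\lambda^2}$ give $\mu^2(y)\ge\ln(2/y)$. Eq. (30), started from $y=0$ with $\rho=2\sqrt{\ln(1/\delta)}$, gives the matching upper bound. In summary, for every $y>0$ and $r\to\infty$,

$$\boxed{S=e^{-\mu(y)r+o(r)},\qquad\mu(y)\underset{y\to0}{\sim}\sqrt{\ln(1/y)},\qquad\mu(y)\underset{y\to\infty}{\longrightarrow}\mu\in[1,2],} \tag{35}$$

where $\mu(y)$ is continuous and non-increasing.

### C. Uniform solution in regions I and II

Let $\mathcal I(r,y)=\int_0^y\bar z_+(r,y')\,dy'$. Let $\tau=\partial_\xi\mathcal I$ be the length of the part of $[0,y]$ on which $\bar z>0$. Since $2\le m'\le\kappa$, we have $\mathcal I\ge\tau^2$ and $\mathcal I\ge\tau\bar z-\kappa\tau^2/2$. Thus, for $\bar z>0$,

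$$\min(y,\bar z/\kappa)\le\tau\le\bar z/2,\qquad\tau\bar z/4\le\mathcal I\le\tau\bar z. \tag{36}$$

#### 1. Upper bound on $\Omega$

Eq. (29) gives $\partial_y\Omega\le\bar z_++C$. For $r\le1$ we integrate from the rapidity at which $\bar z=0$ and use Eq. (24). For $r>1$ we integrate from a fixed $y_1>0$ and use Eq. (35). For every $\lambda>\mu(y_1)$ and $y\ge y_1$ this gives

$$\Omega\le\mathcal I+C\tau+\lambda r+C_{\lambda,y_1}. \tag{37}$$

#### 2. Lower bound on $\Omega$

Put $\eta_0=e^{-4}/16$. By Eq. (24) there is $z_a$ such that $S\le\eta_0/2$ whenever $\bar z\ge z_a$. Set $m(y)=\kappa y$ for $y<0$. Appendix A proves the following comparison property for any sufficiently large constant $z_b$.

> Let $0\le\lambda<\mu$, $\eta_0\le\eta\le2\eta_0$ and $y_1\ge0$. Define
> $$\bar S=\eta\,e^{-\lambda r-J},\qquad J=\int_{y_1-1}^y[\bar z(r,y')-z_b]_+\,dy'.$$
> Suppose that at $y=y_1$ one has $\lambda r\le\frac12$ for $\bar z\le z_b$, and $S<\bar S$ for $\bar z\ge z_b$. Then $S<\bar S$ for all $y\ge y_1$ and $\bar z\ge z_a$.

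We first take $\lambda=0$, $y_1=0$ and $\eta=\eta_0$. The hypothesis follows from $r^2e^{-r^2/4}<\eta_0e^{z_b}$, which holds for large $z_b$. Hence, everywhere,

$$\Omega\ge\int_{-1}^y[\bar z-z_b]_+\,dy'\ge\max\big(\mathcal I-z_b\tau,\ \bar z-C\big). \tag{38}$$

In particular $S\le Ce^{-\bar z}$. Together with Eq. (24), this allows dominated convergence in

$$z-\bar z=\ln Q_s^2-m(y)=\int_{-\infty}^0N\,d\bar z-\int_0^\infty S\,d\bar z. \tag{39}$$

So $z-\bar z$ is bounded and tends to a constant, in agreement with Ref. [3].

Next take $0<\lambda<\mu$, $\eta=2\eta_0$ and $y_1$ large. The condition on $\lambda r$ holds because $m(y_1)$ is large. We check $S<\bar S$ at $y_1$ in three ranges.

- For $\lambda r\le\frac12$, it follows from the first application, since $2e^{-1/2}>1$.
- For $1/(2\lambda)\le r\le y_1^{3/2}$, it also follows from the first application. Its exponent exceeds $J$ by $\int_{-1}^{y_1-1}[\bar z-z_b]_+dy'\ge y_1^2/2\ge\lambda r$.
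- For $r\ge y_1^{3/2}$, it follows from Eq. (31), because $J\le\xi+\kappa y_1$.

Thus $\Omega\ge\lambda r+\mathcal I(r,y)-\mathcal I(r,y_1)-z_b\tau$ for $y\ge y_1$ and $\bar z\ge z_a$. Here $\mathcal I(r,y_1)$ grows only as $\ln r$. For $\bar z<z_a$ we have $\lambda r\le\frac12$, and Eq. (38) suffices.

#### 3. Combining the bounds

Take $\lambda$ close to $\mu$ in both bounds. For every $\varepsilon>0$ there are then $y_\varepsilon$ and $C_\varepsilon$ such that

$$\boxed{|\Omega-\mathcal I-\mu r|\le C\tau+\varepsilon r+C_\varepsilon\qquad\text{for all }r>0,\ y\ge y_\varepsilon.} \tag{40}$$

By Eq. (36), $\tau=o(\mathcal I)$ as $z\to\infty$. Also $\mathcal I=\int_{\xi_+}^{\bar z}\bar z'd\bar z'/m'$, where $m'\to\kappa$. Any fixed initial interval of rapidity contributes only $O(1+\xi_+)=o(\mathcal I)$ when $y,z\to\infty$. Hence

$$\mathcal I=(1+o(1))\,\frac{z^2-\xi_+^2}{2\kappa},$$

which proves Eq. (6).

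### D. Size of the corrections

We now bound $R$ in the domain $\bar z\ge z_1$, $r\le c_0y^2$, where $c_0$ is a small constant and $z_1$ a large one. Both $y$ and $\tau$ are large there. Eq. (37) with $y_1=1$ gives

$$\Omega\le\mathcal I+C(1+\tau+r)\le C\bar z^2.$$

Put $\theta=x/r$ and $\theta_0=1/(4+\Omega)$, where $\Omega=\Omega(r,y)$.

For $\theta\le\theta_0$, the concavity of $\Omega$ in $r^2$ gives

$$\frac{\phi(x')}{\phi(r)}\le(1-\theta)^{-2}e^{2\theta\Omega}\le1+C(1+\Omega)\theta.$$

Since $S\le\min(1,Ce^{-\bar z})$, this part of $R_1$ is at most

$$\frac{C(1+\Omega)}{r}\int_0^\infty S\,dx\le C\bar z^2e^{-\bar z/2}.$$

The same bound on $S$ gives $\Lambda\le Ce^{-\bar z}$.

In the rest of $R_1$ and in $R_2$, both daughters exceed $\theta_0r$ and one of them is at least $r/2$. By Eq. (26), these terms are at most

$$2\ln(1/\theta_0)\,\exp\big[\Omega(r)-\Omega(r/2)-\Omega(\theta_0r)\big].$$

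Eq. (38) and the convexity of $\mathcal I$ in $\xi$ give $\Omega(r')\ge\mathcal I-\tau[z_b+\ln(r^2/r'^2)]$ for $r'\le r$. The exponent is therefore at most $-\mathcal I+C(1+r+\tau\ln\bar z)$.

For $r\ge1$ we have $\mathcal I\ge y^2$, so $Cr\le\mathcal I/4$ if $c_0$ is small. By Eq. (36), the exponent is then below $-\mathcal I/2\le-\bar z$ if $z_1$ is large. Altogether,

$$|R|\le Cz^2e^{-z/2}. \tag{41}$$

At fixed $r$, a point stays in the domain as $y$ grows, and $\bar z$ increases at a rate of at least 2. So $\int_y^\infty|R|\,dy'$ obeys the same bound. Integrating Eq. (27), we find a function $G(r)$ such that, throughout the domain,

$$\boxed{S=G(r)\,\exp\Big(-\int_0^y\big[\ln r^2Q_s^2(y')\big]_+dy'\Big)\Big[1+O\big(z^2e^{-z/2}\big)\Big].} \tag{42}$$

To determine $G$ for $r\le1$, evaluate Eq. (42) at $\bar z=z_1$, where $\Omega$ and the integral are bounded. For large $r$, evaluate it at $y=\sqrt{r/c_0}$ and use Eq. (40). This gives

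$$|\ln G(r)|\le C\quad(r\le1),\qquad\ln G(r)=-\mu r+o(r)\quad(r\to\infty). \tag{43}$$

Finally, by Sec. II C and Eq. (39), $S$ tends to a scaling function $\mathcal S(z)$ at fixed $z$. Also $\ln[Q_s^2(y+s)/Q_s^2(y)]\to\kappa s$. In this limit Eq. (42) becomes

$$\ln\mathcal S(z+\kappa s)-\ln\mathcal S(z)=-zs-\frac{\kappa s^2}{2}+O\big(z^2e^{-z/2}\big),$$

uniformly in $s\ge0$. Hence $\ln\mathcal S+z^2/2\kappa$ has a finite limit, and

$$\boxed{\mathcal S(z)=C_{LT}\,e^{-z^2/2\kappa}\Big[1+O\big(z^2e^{-z/2}\big)\Big],\qquad0<C_{LT}<\infty.} \tag{44}$$

Ref. [6] found from the linearized equation that $z$ in Eq. (4) is shifted by an integral of the solution. The definition (25) absorbs this shift exactly, and no power of $z$ remains in the prefactor.

## IV. Conclusions

The BK amplitude for a heavy nucleus is an average of Gaussians over the longest segment of a one-dimensional cascade, Eq. (17). In this representation the homotopy series has non-negative terms and converges at $p=1$. The related iteration brackets the solution with a factorially decreasing error.

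In region I we have proved the Levin–Tuchin law with an exponentially small correction. In region II the factorized structure of Ref. [7] holds for $r\le c_0y^2$, but the profile $G$ is exponential. At any fixed $y>0$ and large $r$, the exact $1-N$ exceeds Eq. (5) by a factor $\exp(r^2/4-O(r))$. Corrections to Eq. (5) are therefore not small relative to it, although both amplitudes are close to unity. The law $\Omega\simeq z^2/2\kappa$ extends to $rQ_A\ll y^2$, whereas Eq. (5) would end it at $rQ_A\sim y$.

These results concern the leading-order, fixed-coupling equation (1) with the initial condition (2). Physically, they apply only to dipoles smaller than the nucleon. Convergence is proved for the homotopy (18), which differs from that of Ref. [7]. We have bounded $\mu$ but have not computed it, and we have not evaluated $C_{LT}$ or $c_0$.

## Appendix A: Proof of the comparison property

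We use the first-contact argument familiar from reaction–diffusion equations. The constants $C$ below do not depend on $z_b$, $\lambda$ or $y_1$. Take $z_b\ge z_a+2$.

For $z_a\le\bar z\le z_b$ we have $J=0$ and $\bar S\ge\eta_0e^{-1/2}>S$. By Eq. (31), $S/\bar S\to0$ as $r\to\infty$, uniformly on bounded $y$ intervals. So if the claim fails, there is a first contact point $(r,y)$, with $y>y_1$ and $\bar z>z_b$. At this rapidity $S\le\bar S$ on $\bar z\ge z_a$. At the contact point

$$S=\bar S,\qquad\partial_y\ln S\ge-(\bar z-z_b). \tag{A1}$$

Let $a=\partial_\xi J$ at this point. The bounds $2\le m'\le\kappa$ and the convexity of $J$ in $\xi$ give

$$2a\le\bar z-z_b,\qquad J(r)\ge a^2,\qquad J(x)\ge J(r)-a\Big[\ln\frac{r^2}{x^2}\Big]_+,\qquad J(x)\ge\bar z(x)-z_b-\frac\kappa2.$$

Define $\rho$ by $\bar z(\rho,y)=z_a$. Then $\rho\le r/2$ and $\lambda\rho\le\frac12$. Also $4a\rho/r\le2(\bar z-z_b)e^{-(\bar z-z_b)/2}<2$.

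Write Eq. (1) as

$$\partial_y\ln S=2\int_{x<x'}dK\,\Big[\frac{S(x)S(x')}{S(r)}-1\Big].$$

In this half-plane $x'\ge\max(r-x,r/2)$. Hence

$$2\,dK\le\frac{4\,d^2x}{\pi x^2},\qquad \frac{S(x')}{S(r)}\le\exp\Big(\lambda x+4a\min\big(\tfrac xr,\tfrac12\big)\Big).$$

There are four contributions.

1. For $x<\rho$, the bracket is at most $e^{5x/2\rho}-1$. This contributes at most $C$.
2. For $x>\rho$, the virtual term gives at most $-(\bar z-z_a)+C$, by Eq. (26).
3. For $\rho<x<r/(2+a)$, use $S(x)\le\bar S(x)$ in the real term. The factors $e^{\pm\lambda x}$ cancel. The result is at most $4e^4\eta\int_{x>\rho}d\ln x^2\,e^{-J(x)}\le\frac12(z_b-z_a)+C$.
4. For $x>\max(\rho,r/(2+a))$, the real term is at most $2\ln(2+a)\exp[2a-a^2+2a\ln(2+a)]\le C$.

Adding these gives

$$\partial_y\ln S\le-(\bar z-z_b)-\tfrac12(z_b-z_a)+C.$$

For large $z_b$ this contradicts Eq. (A1).

## Appendix B: The bound $\mu\le2$

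Suppose that $\mu>2$. By Eq. (31), $\Phi$ and its derivatives are finite at $\lambda=2$ for all $y$, and the series can be differentiated term by term. Put

$$\Phi_1=\partial_\lambda\Phi=\int d\xi\,S\,rI_1(\lambda r),\qquad\Phi_2=(\partial_\lambda^2+\lambda^{-1}\partial_\lambda)\Phi=\int d\xi\,S\,r^2I_0(\lambda r).$$

The expansion

$$I_0^2(u)-I_1^2(u)=\sum_{k\ge0}\frac1{k+1}\binom{2k}k\frac{(u/2)^{2k}}{k!^2}\ge I_0(u)$$

and the Cauchy–Schwarz inequality give $\Phi_1^2\le\Phi\Phi_2$. Eq. (32), with $Z_n\ge0$, then gives

$$\partial_y\Phi=\frac{\Phi^2}2-\int d\xi\,z\,S\,(I_0-1),\qquad\partial_y\Phi_2\le\Phi\Phi_2+\Phi_1^2\le2\Phi\Phi_2.$$

By Eq. (11) and Jensen's inequality, $\langle\ln X_y\rangle\le\kappa y$. A second use of Jensen's inequality bounds the last integral by $\Phi L$, where

$$L=\ln\frac{\Phi_2}{4\Phi}+\kappa y-\psi(1).$$

Set $\Delta=\Phi/2-L$. Then $\partial_y\Phi\ge\Phi\Delta$ and $\partial_yL\le2\Phi-\Delta+\kappa$, so

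$$\partial_y\Delta\ge\tfrac12\Phi(\Delta-4)+\Delta-\kappa.$$

At $y=0$ and $\lambda=2$ we have $\Phi=\sum_{n\ge1}4^n/(n\,n!)>17$ and $\Phi_2=4e^4$. Hence $\Delta(0)>6>\kappa$, and $\Delta$ keeps increasing. The product $\Pi=\Phi(\Delta-4)$ then obeys

$$\partial_y\ln\Pi\ge\Delta+\Phi/2\ge\sqrt{2\Pi}.$$

It diverges at a finite rapidity, which is a contradiction. Therefore $\mu\le2$.

## References

1. I. Balitsky, Nucl. Phys. B **463** (1996) 99; Yu. V. Kovchegov, Phys. Rev. D **60** (1999) 034008.
2. L. McLerran and R. Venugopalan, Phys. Rev. D **49** (1994) 2233; K. Golec-Biernat and M. Wüsthoff, Phys. Rev. D **59** (1998) 014017.
3. A. H. Mueller and D. N. Triantafyllopoulos, Nucl. Phys. B **640** (2002) 331; S. Munier and R. Peschanski, Phys. Rev. Lett. **91** (2003) 232001; Phys. Rev. D **69** (2004) 034008.
4. E. Levin and K. Tuchin, Nucl. Phys. B **573** (2000) 833.
5. E. Levin and K. Tuchin, Nucl. Phys. A **693** (2001) 787; A. Kormilitzin, E. Levin and S. Tapia, Nucl. Phys. A **872** (2011) 245.
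6. C. Contreras, E. Levin and R. Meneses, JHEP **10** (2014) 138, arXiv:1406.1212.
7. C. Contreras, E. Levin and R. Meneses, *Homotopy solution to non-linear evolution for heavy nuclei*, arXiv:2302.10497.
8. J. H. He, Int. J. Nonlinear Mech. **35** (2000) 37.
9. C. Contreras et al., arXiv:2406.11673 and arXiv:2503.19771; C. Contreras, J. Garrido and E. Levin, arXiv:2603.21775.
10. A. H. Mueller, Nucl. Phys. B **415** (1994) 373; S. Munier, arXiv:1410.6478.
11. A. Prygarin, C. C. Madjuogang Sandeu and K. Shekh Yusuf, arXiv:2609.18269.
12. D. Aldous, *Probability distributions on cladograms*, in *Random Discrete Structures* (Springer, 1996).
13. J. Bertoin, Bernoulli **23** (2017) 1082; J. Bertoin, T. Budd, N. Curien and I. Kortchemski, Probab. Theory Relat. Fields **172** (2018) 663. For travelling waves in pure fragmentation, see J. Berestycki, S. C. Harris and A. E. Kyprianou, Ann. Appl. Probab. **21** (2011) 1749.
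14. E. Aïdékon, Ann. Probab. **41** (2013) 1362, arXiv:1101.1810.
15. J. F. C. Kingman, Proc. London Math. Soc. **13** (1963) 593.
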